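\documentclass{amsart}
\usepackage{amssymb,hyperref,enumerate}

\newcommand{\hR}{\hat{R}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\Sc}{\mathrm{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\op}{\mathrm{op}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Sphere theorems in high dimensions]{Curvature of the second kind\\ and sphere theorems in high dimensions}
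\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
X.~Li conjectured that a closed $n$-manifold with $(n+\frac{n-2}{n})$-positive curvature operator of the second kind is diffeomorphic to a spherical space form. The known sphere theorems require $4\frac12$-positivity. We prove a differentiable sphere theorem under $k$-positivity for $k$ as large as $(1-o(1))n$, assuming in addition that the eigenvalues satisfy $\lambda_{k+1}\geq(k/n+o(1))\lambda_{\max}$. The coefficient of $k/n$ is sharp. We also show that without an additional hypothesis the conjecture is out of reach of Hamilton's convergence criterion. The same theorem holds for the curvature operator of the first kind, and the method gives a sectional curvature pinching theorem whose constant tends to zero with the dimension. The proofs use new Ricci flow invariant cones which come from Perron--Frobenius theory.
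\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $R$ be an algebraic curvature tensor on $V=\mathbb{R}^n$. Besides the usual curvature operator on $\Lambda^2(V)$, it determines a bilinear form on symmetric two-tensors,
\[
\hR(h,h')=\sum_{i,j,k,l}R_{ijkl}\,h_{il}\,h'_{jk}.
\]
The restriction of $\hR$ to the trace-free tensors $S^2_0(V)$ is the \emph{curvature operator of the second kind}. We denote its eigenvalues by $\lambda_1\leq\lambda_2\leq\dots\leq\lambda_{\max}$; on the unit sphere they all equal $1$. We call $\hR$ \emph{$k$-positive} if $\lambda_1+\dots+\lambda_k>0$, and \emph{$k$-non-negative} if this sum is non-negative. For fractional $k$ the sum is interpolated linearly.

Nishikawa \cite{Nis} conjectured that a closed manifold with $\hR>0$ is diffeomorphic to a spherical space form. Cao, Gursky and Tran \cite{CGT} proved this by showing that two-positivity implies Brendle's PIC1 condition \cite{B08}. The natural question is then how large $k$ may be. The cylinder $S^{n-1}\times S^1$ is $(n+\frac{n-2}{n})$-non-negative, and X.~Li proposed that it is the first obstruction (see \cite{Li22,FLD}):

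\begin{conjecture}\label{LiConj}
A closed Riemannian $n$-manifold for which $\hR$ is $(n+\frac{n-2}{n})$-positive is diffeomorphic to a spherical space form.
\end{conjecture}

Li \cite{Li24} proved the conclusion under three-positivity. Cheng and Wang \cite{CW} reached $\frac{10}{3}$, and showed that this is the largest value which implies PIC1. Li \cite{Li22} also showed that $4\frac12$-positivity implies positive isotropic curvature (PIC) and positive Ricci curvature, so that the classification of PIC manifolds \cite{B19,BT} applies. For $k$ of order $n$ there are homological results: by Nienhaus, Petersen and Wink \cite{NPW}, $\frac{n+2}{2}$-positivity forces the rational homology of a sphere. The differentiable results above all pass through isotropic curvature, which can be negative already when $k=10$, however large $n$ is.

Our first result is a differentiable sphere theorem in which $k$ ranges over asymptotically the whole interval in Conjecture \ref{LiConj}. Manifolds are assumed to be connected.

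\begin{theorem}\label{Main1}
There is a universal constant $c>0$ with the following property. Let $(M^n,g)$ be a closed Riemannian manifold and $k\geq1$ an integer. Suppose that at every point $\hR$ is $k$-non-negative and
\begin{equation}\label{gap}
\lambda_{k+1}\geq\Big(\frac kn+2n^{-c}\Big)\lambda_{\max}>0 .
\end{equation}
Then the normalized Ricci flow starting at $g$ converges to a metric of constant positive curvature. In particular, $M$ is diffeomorphic to a spherical space form.
\end{theorem}

Thus, for any $0<a<b\leq1$ and all large $n$, it suffices that $\hR$ be $k$-positive for some $k\leq an$ and that $\lambda_{k+1}\geq b\lambda_{\max}$. If $k\leq n^{1-c}$, the ratio $\lambda_{\max}/\lambda_{k+1}$ may be as large as $n^c/3$. The hypotheses are pointwise, and they allow negative sectional and isotropic curvatures. The cylinder shows that $k/n$ cannot be replaced by $\theta k/n$ for any $\theta<1$. See Section \ref{Examples} for these examples.

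Theorem \ref{Main1} does not settle Conjecture \ref{LiConj}. It assumes \eqref{gap}, and it has content only for large $n$; we do not compute $c$. Some additional hypothesis is unavoidable, however, in any proof by Hamilton's convergence criterion \cite{H86}. That criterion requires the solutions of an ODE on curvature tensors to become round, and we have the following.

\begin{proposition}\label{NoGo}
Let $\alpha>0$. For all large $n$ there is an algebraic curvature tensor whose curvature operators of both kinds are $\lceil3\alpha n\rceil$-positive, and whose evolution under Hamilton's ODE has a non-positive Ricci eigenvalue from some time on.
\end{proposition}

To describe the proof of Theorem \ref{Main1}, let $\cH$ be the space of Hermitian $n\times n$ matrices, with identity $\one$ and normalized trace $\tau X=\frac1n\tr X$. The curvature tensor acts on $\cH$ by
\[
(\Phi_RX)_{ik}=\sum_{j,l}R_{ijkl}X_{jl}.
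\]
This map combines the two curvature operators. It is $-\hR$ on real matrices, and it is the operator of the first kind on imaginary ones. We also set
\[
\sigma(R)=\frac{\Sc}{n^2},\qquad [R]=\max_{x\in V,\,|x|=1}|R(x,\cdot,\cdot,\cdot)|,
\]
where $\Sc$ is the scalar curvature. On the unit sphere $\sigma=1-\frac1n$ and $[R]=\sqrt{2(n-1)}$.

\begin{definition}
Fix $\beta>0$. For $0<s\leq1$ let
\[
\Gamma_s=\{X\in\cH:\ (1-s)(\tau X)\one\leq X\leq(1+s\beta)(\tau X)\one\}.
\]
\end{definition}

These cones shrink to the ray through $\one$ as $s\to0$. We deduce Theorem \ref{Main1} from a general convergence result, whose main hypothesis is that $\Phi_R$ maps $\Gamma_1$ strictly into itself.

\begin{theorem}\label{Main2}
There is a universal constant $C_0$ with the following property. Let $\Lambda\geq2$, $\Lambda^{-1}\leq\beta\leq\Lambda$ and $n\geq\Lambda^{C_0}$. Let $(M^n,g)$ be closed with positive scalar curvature, and suppose that at every point
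\begin{equation}\label{hyp}
\Phi_R(\Gamma_1)\subset\Gamma_{1-1/\Lambda}\qquad\text{and}\qquad[R]\leq\Lambda\sqrt n\,\sigma(R).
\end{equation}
Then the normalized Ricci flow starting at $g$ converges to a metric of constant positive curvature.
\end{theorem}

The idea is as follows. Under the second condition in \eqref{hyp}, Hamilton's ODE is the Riccati equation $\Phi'=\Phi^2$ up to a relative error of about $1/n$. The Riccati equation preserves the first condition and drives $\Phi$ toward a map of rank one. It does not drive $R$ toward constant curvature. For instance, the curvature tensor of a convex hypersurface with comparable principal curvatures is stationary to leading order, up to scale. Convergence therefore depends on the sign of the error term. We constrain the Perron eigenvector of $\Phi$ to lie in $\Gamma_s$, and the image $\Phi(\Gamma_1)$ to lie in a slightly larger cone. When the first constraint is active, the second determines enough components of $R$ to compute the error term, and its sign is favorable.

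The constraint on the eigenvector is expressed through cross-positivity in the sense of Schneider and Vidyasagar \cite{SV}. The passage from a family of invariant cones to a pinching estimate follows B\"ohm and Wilking \cite{BW}. Invariant cones defined through a decomposition of the curvature tensor were used by Brendle in \cite{B18,B19}.

\subsection{Curvature of the first kind}
Let $\mu_1\leq\mu_2\leq\cdots$ be the eigenvalues of the curvature operator on $\Lambda^2(V)$, and let $\|R\|_{\op}=\max_i|\mu_i|$. Two-positivity of this operator implies a differentiable sphere theorem \cite{BW}, while $\lceil n/2\rceil$-positivity gives a real homology sphere, by Petersen and Wink \cite{PW}. Theorem \ref{Main2} applies here as well. We may take the same constant $c$ in all our theorems.

\begin{theorem}\label{Main3}
Let $(M^n,g)$ be closed and let $k\geq1$ be an integer. Suppose that at every point
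\[
\mu_1+\dots+\mu_k\geq0\qquad\text{and}\qquad\mu_{k+1}\geq\Big(\frac kn+2n^{-c}\Big)\|R\|_{\op}>0 .
\]
Then the conclusion of Theorem \ref{Main1} holds.
\end{theorem}

Brendle and Schoen \cite{BS} proved the differentiable sphere theorem under the pointwise condition $K_{\min}>\frac14K_{\max}$ on sectional curvature. If $K_{\max}$ is replaced by the larger quantity $\|R\|_{\op}$, the pinching constant can tend to zero.

\begin{theorem}\label{Main4}
Let $(M^n,g)$ be closed, with $K_{\min}\geq2n^{-c}\|R\|_{\op}>0$ at every point. Then the conclusion of Theorem \ref{Main1} holds.
\end{theorem}

On complex projective space $K_{\min}=\|R\|_{\op}/(n+2)$, so the constant cannot decay faster than a power of $n$.

\medskip

Section \ref{Sec2} fixes notation and derives the formulas for Hamilton's ODE that we need. In Section \ref{Sec3} we construct the invariant cones, and in Section \ref{Sec4} we prove Theorem \ref{Main2}. Section \ref{Sec5} contains the proofs of Theorems \ref{Main1}, \ref{Main3} and \ref{Main4}, followed by the examples and the proof of Proposition \ref{NoGo}.

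\section{Preliminaries}\label{Sec2}

\subsection{Notation and conventions}

\begin{itemize}
\item Repeated indices are summed. The curvature tensor of the unit sphere is $I_{ijkl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}$, and $\Rc$ is the Ricci tensor. We write $z\odot w=z\otimes w+w\otimes z$.

\item $|\cdot|$ is the Euclidean norm of a tensor, with all indices summed, and $\|\cdot\|$ is the operator norm of a matrix. For a curvature tensor, $\|R\|_\infty$ is the maximum of $|R(x,y,z,w)|$ over real unit vectors.

\item $\cH$ carries the inner product $\langle X,Y\rangle=\tr XY$, and $\{H_\alpha\}$ is an orthonormal basis. Thus
\begin{equation}\label{complete}
\sum_\alpha(H_\alpha)_{pq}\overline{(H_\alpha)_{p'q'}}=\delta_{pp'}\delta_{qq'}.
\end{equation}

\item $\Phi_R$ is self-adjoint on $\cH$. It extends complex linearly to all matrices, and commutes with transposition and with conjugation. We have $\Phi_R\one=\Rc$, and $\Phi_IX=(\tr X)\one-\bar X$ for $X\in\cH$.

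\item Since $|X|\leq\sqrt n\|X\|$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{crude}
\|\Phi_RX\|\leq2\sqrt n\,[R]\,\|X\|,\qquad|\sigma(R)|\leq2n^{-1/2}[R].
\end{equation}

\item $C$ denotes a universal constant, which may change from line to line.
\end{itemize}

\subsection{Hamilton's ODE}
In an evolving orthonormal frame, the curvature of a Ricci flow satisfies $\partial_tR=\Delta R+2Q(R)$, where
\begin{equation}\label{Qdef}
\begin{split}
Q(R)_{ijkl}&=\tfrac12R_{ijpq}R_{klpq}+R_{ipkq}R_{jplq}-R_{iplq}R_{jpkq}\\
&=B_{ijkl}-B_{ijlk}+B_{ikjl}-B_{iljk},\qquad B_{ijkl}=R_{ipjq}R_{kplq}.
\end{split}
\end{equation}
Hamilton's ODE is $R'=Q(R)$. We write $Q(R,T)$ for the symmetric bilinear form of $Q$. Recall that $Q(I)=(n-1)I$, and that the Ricci tensor of $Q(R)$ is $\Phi_R\Rc$. Using also $|R|\leq\sqrt n[R]$, we have
\begin{equation}\label{Qbasic}
\sigma(Q(R))=n^{-2}|\Rc|^2\geq n\,\sigma(R)^2,\qquad[Q(R)]\leq C\sqrt n\,[R]^2 .
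\end{equation}

The middle term in the first line of \eqref{Qdef} acts on $\cH$ as $\Phi_R^2$. Hence
\begin{equation}\label{Riccati}
\Phi_{Q(R)}=\Phi_R^2+F_R,\qquad(F_RX)_{ik}=\big(\tfrac12R_{ijpq}R_{klpq}-R_{iplq}R_{jpkq}\big)X_{jl}.
\end{equation}
The remainder satisfies
\begin{equation}\label{Fbound}
\|F_RX\|\leq3[R]^2\|X\|,\qquad\tr F_RX=0 .
\end{equation}
The bound is again Cauchy--Schwarz. The trace vanishes because $F_R$ is self-adjoint and $F_R\one=\Phi_R\Rc-\Phi_R^2\one=0$.

We next introduce curvature tensors for which $\Phi$ is close to a map of low rank. For $a=v+i\omega\in\cH$, with $v$ real symmetric and $\omega$ real skew-symmetric, let
\begin{equation}\label{star}
\begin{split}
(a\star a)_{ijkl}&=\operatorname{Re}\big(a_{ij}\bar a_{kl}-a_{ij}\bar a_{lk}+a_{ik}\bar a_{jl}-a_{il}\bar a_{jk}\big)\\
&=v_{ik}v_{jl}-v_{il}v_{jk}+\omega_{ik}\omega_{jl}-\omega_{il}\omega_{jk}+2\omega_{ij}\omega_{kl}.
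\end{split}
\end{equation}
This is an algebraic curvature tensor. Define $a\star b=b\star a$ by polarization. Then $\one\star\one=I$ and $\bar a\star\bar b=a\star b$. By \eqref{complete} and the second line of \eqref{Qdef},
\begin{equation}\label{Qstar}
Q(R,T)=\sum_\alpha\Phi_RH_\alpha\star\Phi_TH_\alpha .
\end{equation}

\begin{lemma}\label{starlemma}
Let $a,b\in\cH$ and let $T$ be an algebraic curvature tensor. Then
\begin{gather*}
[a\star b]\leq C\sqrt n\,\|a\|\|b\|,\qquad|\sigma(a\star b)-\tau a\,\tau b|\leq Cn^{-1}\|a\|\|b\|,\\
\Big[Q(T,a\star b)-\tfrac12\big(\Phi_Ta\star b+a\star\Phi_Tb\big)\Big]\leq C\,[T]\,\|a\|\|b\| .
\end{gather*}
\end{lemma}

\begin{proof}
By scaling and polarization we may assume $a=b$. The first bound is clear from \eqref{star}, which also gives
\[
\Phi_{a\star a}X=\tfrac12\langle a,X\rangle a+\tfrac12\langle\bar a,X\rangle\bar a-\big(v\bar Xv+\omega\bar X\omega+2\omega X\omega\big).
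\]
Taking the trace at $X=\one$ gives the second bound. Now insert this formula into \eqref{Qstar}. The first two terms contribute $\Phi_Ta\star a$. By \eqref{complete}, the others contribute a bounded number of index permutations of $T_{ipjq}v_{kp}v_{lq}$ and $T_{ipjq}\omega_{kp}\omega_{lq}$. If a unit vector is placed in any slot of one of these tensors, the result has norm at most $[T]\|a\|^2$.
\end{proof}

\subsection{Known results}
By Hamilton's maximum principle \cite{H86}, a closed, convex, $O(n)$-invariant set of curvature tensors which is preserved by the ODE is preserved by the Ricci flow on closed manifolds. We also need two theorems of Brendle and Schoen.

\begin{theorem}[\cite{BS}; {\cite[Theorem 7.4]{BSsurvey}}]\label{BSthm}
Let $n\geq4$.
\begin{enumerate}[(i)]
\item On a closed $n$-manifold with pointwise strictly $1/4$-pinched sectional curvature, the normalized Ricci flow converges to a metric of constant positive curvature.
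\item A complete $n$-manifold of bounded curvature is compact if, for some $\varepsilon>0$,
\[
R_{1313}+\lambda^2R_{1414}+\mu^2R_{2323}+\lambda^2\mu^2R_{2424}-2\lambda\mu R_{1234}\geq\varepsilon\Sc>0
\]
for all orthonormal four-frames and all $\lambda,\mu\in[-1,1]$.
\end{enumerate}
\end{theorem}

Finally we use the matrix Khintchine inequality, in the form of \cite[Theorem 4.1]{Tropp}. If $A_\alpha\in\cH$ and the $\varepsilon_\alpha$ are independent random signs, then
\begin{equation}\label{Khin}
\mathbb{E}\Big\|\sum_\alpha\varepsilon_\alpha A_\alpha\Big\|^2\leq\big(1+2\lceil\log n\rceil\big)\Big\|\sum_\alpha A_\alpha^2\Big\| .
\end{equation}

\section{A family of invariant cones}\label{Sec3}

In this section and the next, $\Lambda,\beta,n$ are as in Theorem \ref{Main2}. We write $A\lesssim B$ if $A\leq(\Lambda\log n)^pB$ for a universal $p$. Since $n\geq\Lambda^{C_0}\geq2^{C_0}$, we can choose $C_0$ so that each of the finitely many factors hidden in this notation is less than $n^{1/100}$. Set
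\[
\delta=n^{-1/2},\qquad s_0=\frac1{20000\Lambda^2},\qquad s_1=1-\frac1{2\Lambda},\qquad L=576\Lambda^8\big(1+2\lceil\log n\rceil\big).
\]
We may assume $\delta\leq s_0$.

\subsection{The cones $\Gamma_s$}
Let $\cL$ be the compact set of linear functionals on $\cH$ of the form
\[
\ell(X)=z^*Xz-\tau X\qquad\text{or}\qquad\ell(X)=\beta^{-1}(\tau X-z^*Xz),
\]
where $z\in\mathbb{C}^n$ is a unit vector. We call these \emph{lower} and \emph{upper} functionals respectively, and we call $\ell$ \emph{real} if $z$ is real. With $\ell_s=\ell+s\tau$,
\[
\Gamma_s=\{X:\ \ell_s(X)\geq0\text{ for all }\ell\in\cL\}.
\]
For $s\leq1$ we have $\ell_s(\one)=s$ and $|\ell_s(H)|\leq3\Lambda\|H\|$. Hence
\begin{equation}\label{ball}
3\Lambda\|H\|\one\pm H\in\Gamma_1\qquad\text{for all }H\in\cH .
\end{equation}
Also, every $X\in\Gamma_1$ satisfies $0\leq X\leq2\Lambda(\tau X)\one$.

\begin{lemma}\label{basic}
Suppose that $\Phi_T(\Gamma_1)\subset\Gamma_s$ with $s\leq1$. For $X\in\Gamma_1$, $\ell\in\cL$ and $s'\geq s$,
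\begin{gather*}
(1-s)\,n\sigma(T)\,\tau X\leq\tau(\Phi_TX)\leq2\Lambda\,n\sigma(T)\,\tau X,\\
\ell_{s'}(\Phi_TX)\geq(s'-s)(1-s)\,n\sigma(T)\,\tau X .
\end{gather*}
Moreover $\|\Phi_TH\|\lesssim n\sigma(T)\|H\|$ for all $H\in\cH$.
\end{lemma}

\begin{proof}
The Ricci tensor $\Phi_T\one$ lies in $\Gamma_s$ and has normalized trace $n\sigma(T)$. Since $\tau(\Phi_TX)=\frac1n\langle\Phi_T\one,X\rangle$ and $X\geq0$, the first line follows. The second follows from $\ell_{s'}=\ell_s+(s'-s)\tau$, and the last claim from \eqref{ball}.
\end{proof}

\subsection{The curvature created by the flow}
The second condition in \eqref{hyp} need not be preserved by the ODE. To control $[R]$, we keep the initial curvature as a separate summand, and show that the curvature added to it lies essentially in the following cone.

Let $\cP\subset\cH\otimes\cH$ be the convex cone generated by all $a\otimes b$ with $a,b\in\Gamma_1$. We regard $a\otimes b$ as the bilinear form $(X,X')\mapsto\langle a,X\rangle\langle b,X'\rangle$, and we define a linear map $\pi$ by $\pi(a\otimes b)=a\star b$.

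\begin{definition}
$\cO$ is the set of tensors $\pi(P_+-P_-)$, where $P_\pm\in\cP$ and
\begin{equation}\label{order}
P_-\leq L\,(P_+-P_-)\qquad\text{on }\Gamma_1\times\Gamma_1 .
\end{equation}
\end{definition}

\begin{lemma}\label{old}
$\cO$ is a closed, convex, $O(n)$-invariant cone containing $I$, and the following hold.
\begin{enumerate}[(a)]
\item Every $O\in\cO$ is a finite sum $\sum\pm a_i\star b_i$ with $\sum\|a_i\|\|b_i\|\lesssim\sigma(O)$. In particular $[O]\lesssim\sqrt n\,\sigma(O)$.
\item If $O\in\cO$ and $\Phi_T(\Gamma_1)\subset\Gamma_1$, then $Q(T,O)=O'+E$ with $O'\in\cO$ and $[E]\lesssim[T]\,\sigma(O)$.
\item If $\Phi_T(\Gamma_1)\subset\Gamma_{s_1}$ and $[T]\leq2\Lambda\sqrt n\,\sigma(T)$, then $Q(T)\in\cO$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $m_\pm=n^{-2}P_\pm(\one,\one)$, which is the sum of $\tau a_i\,\tau b_i$ over the terms of $P_\pm$. By \eqref{order}, $m_++m_-\leq(2L+1)(m_+-m_-)$. Hence $\sum\|a_i\|\|b_i\|\lesssim m_+-m_-$. Lemma \ref{starlemma} now gives $\sigma(O)\geq\frac12(m_+-m_-)$, and (a) follows. In particular $P_\pm$ are bounded in terms of $O$. Since $\cP$ is closed, so is $\cO$. Convexity, invariance and $I\in\cO$ are clear.

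(b) The map $\frac12(\Phi_T\otimes\mathrm{id}+\mathrm{id}\otimes\Phi_T)$ preserves $\cP$. As $\Phi_T$ is self-adjoint, it also preserves the set of bilinear forms which are non-negative on $\Gamma_1\times\Gamma_1$. Applying it to $P_\pm$ therefore produces an element $O'\in\cO$. The bound on $E$ follows from (a) and Lemma \ref{starlemma}.

(c) We may assume $\sigma(T)=1$. Let $G=\sum_\alpha\varepsilon_\alpha\Phi_TH_\alpha$ with independent random signs, and let $t=3\Lambda\|G\|$. By \eqref{ball}, the elements
\[
P_+=\tfrac12\,\mathbb{E}\sum_\pm(t\one\pm G)\otimes(t\one\pm G),\qquad P_-=(\mathbb{E}t^2)\,\one\otimes\one
\]
belong to $\cP$. Their difference is $\sum_\alpha\Phi_TH_\alpha\otimes\Phi_TH_\alpha$, so $\pi(P_+-P_-)=Q(T)$ by \eqref{Qstar}.

Let $X,X'\in\Gamma_1$ with $\tau X=\tau X'=1$. By Lemma \ref{basic}, both $\Phi_TX$ and $\Phi_TX'$ are at least $(1-s_1)^2n\one$. Thus
\[
(P_+-P_-)(X,X')=\langle\Phi_TX,\Phi_TX'\rangle\geq\frac{n^3}{16\Lambda^4}.
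\]
By \eqref{complete}, $\sum_\alpha(\Phi_TH_\alpha)^2$ is the matrix $T_{ipqr}T_{kpqr}$, whose norm is $[T]^2\leq4\Lambda^2n$. So \eqref{Khin} gives
\[
P_-(X,X')=n^2\,\mathbb{E}t^2\leq36\Lambda^4\big(1+2\lceil\log n\rceil\big)n^3 .
\]
By the choice of $L$, \eqref{order} holds.
\end{proof}

\subsection{The cones $\cC_s$}
Let $\cY$ be the closed convex cone of curvature tensors satisfying \eqref{hyp}.

\begin{definition}\label{conedef}
For $s_0\leq s\leq s_1$, let $\cC_s$ be the set of curvature tensors $R$ which can be written as $R=Y+O+Z$ in such a way that:
\begin{enumerate}[(i)]
\item $Y\in\cY$, $O\in\cO$ and $[Z]\leq\sigma(R)$;
\item $\ell_{s+\delta}(\Phi_RX)\geq\dfrac{n}{2\Lambda^2}\,\sigma(Y)\,\tau X$ for all $\ell\in\cL$ and $X\in\Gamma_1$;
\item $\ell_s(\Phi_RX)\geq0$ whenever $\ell\in\cL$ and $X\in\Gamma_s$ are real and $\ell_s(X)=0$.
\end{enumerate}
\end{definition}

By (i) and \eqref{crude}, $\sigma(Y)+\sigma(O)\leq2\sigma(R)$, and both terms on the left are non-negative. Hence
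\begin{equation}\label{size}
[Y]+[O]+[Z]\lesssim\sqrt n\,\sigma(R).
\end{equation}
The three conditions are closed, homogeneous and convex in $(Y,O,Z)$. It follows that $\cC_s$ is a closed, convex, $O(n)$-invariant cone. Taking $O=Z=0$ and using Lemma \ref{basic}, we see that
\begin{equation}\label{initial}
\cY\subset\cC_{s_1}.
\end{equation}

The next proposition is the main step of the paper.

\begin{proposition}\label{invariance}
Let $R\in\cC_s$ with $\sigma(R)=1$, and let $W=Q(R)-\delta I$. Then $R+hW\in\cC_s$ for all sufficiently small $h>0$.
\end{proposition}

\begin{proof}
Write $R=Y+O+Z$ as in the definition, and put $\Phi=\Phi_R$ and $y=\sigma(Y)$. By (ii), $\Phi(\Gamma_1)\subset\Gamma_{s+\delta}$, where $s+\delta\leq1-\frac1{4\Lambda}$. So Lemma \ref{basic} applies to $R$. In particular
\begin{equation}\label{deep}
\ell_1(\Phi X)\geq\frac{n}{16\Lambda^2}\,\tau X\qquad\text{for all }\ell\in\cL,\ X\in\Gamma_1 .
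\end{equation}
We will decompose $R+hW$ using the same summand $Y$.

\smallskip
\noindent\emph{Step 1: condition (i).}
Let $N=Y+Z$, so that
\[
Q(R)=Q(N)+Q(R+N,O).
\]
For $X\in\Gamma_1$, \eqref{crude} gives $\|\Phi_ZX\|\lesssim\sqrt n\,\tau X$. Together with \eqref{deep} and $Y\in\cY$, this shows that $\Phi_{R+N}$ preserves $\Gamma_1$. By Lemma \ref{old}(b) and \eqref{size}, $Q(R+N,O)$ lies in $\cO$ up to an error $E$ with $[E]\lesssim\sqrt n$.

Suppose $y\geq n^{-1/3}$. Then Lemma \ref{basic} gives $\ell_{s_1}(\Phi_YX)\geq n^{2/3}\tau X/(2\Lambda^2)$ for $X\in\Gamma_1$, which dominates the contribution of $Z$. Also
\[
[N]\leq\Lambda\sqrt n\,y+1\leq2\Lambda\sqrt n\,(y-2\delta)\leq2\Lambda\sqrt n\,\sigma(N).
\]
So $Q(N)\in\cO$ by Lemma \ref{old}(c). If instead $y<n^{-1/3}$, then $[N]\lesssim n^{1/6}$, and \eqref{Qbasic} gives $[Q(N)]\lesssim n^{5/6}$.

In both cases $W=O'+Z'$ with $O'\in\cO$ and $[Z']\lesssim n^{5/6}$. Since $\sigma(W)\geq n-1$, we have $[Z']\leq\sigma(W)$. Thus the decomposition
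\[
R+hW=Y+(O+hO')+(Z+hZ')
\]
satisfies (i) for every $h>0$.

\smallskip
After normalizing $\tau X=1$, conditions (ii) and (iii) are compact families of inequalities, affine in $R$. It therefore suffices to prove that each inequality which is an equality for $R$ has strictly positive derivative in the direction $W$. By \eqref{Riccati},
\begin{equation}\label{PhiW}
\Phi_W=\Phi^2+F_R-\delta\Phi_I .
\end{equation}

\smallskip
\noindent\emph{Step 2: the Perron eigenvector.}
Let $\Gamma_s^{\mathbb{R}}$ be the cone of real matrices in $\Gamma_s$. Condition (iii) implies that
\begin{equation}\label{semigroup}
e^{t\Phi}(\Gamma_s^{\mathbb{R}})\subset\Gamma_s^{\mathbb{R}}\qquad\text{for }t\geq0 .
\end{equation}
Indeed, for the map $X\mapsto\Phi X+\varepsilon(\tau X)\one$ the inequality in (iii) is strict when $X\neq0$. So the flow of this map preserves the interior of $\Gamma_s^{\mathbb{R}}$, and we let $\varepsilon\to0$.

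By \eqref{semigroup}, the flow of the vector field $\Phi X-\tau(\Phi X)X$ preserves the compact convex set $\Gamma_s^{\mathbb{R}}\cap\{\tau=1\}$. By Brouwer's theorem the vector field has a zero $X_0$ in this set. Then $\Phi X_0=\tau(\Phi X_0)X_0$, and Lemma \ref{basic} gives
\begin{equation}\label{Perron}
\ell_{s+\delta}(\Phi X_0)\geq\delta\,\tau(\Phi X_0)\geq\frac{\delta n}{4\Lambda}\qquad\text{for all }\ell\in\cL .
\end{equation}

\smallskip
\noindent\emph{Step 3: condition (ii).}
Let $X\in\Gamma_1$ with $\tau X=1$. Since $\ell_1(X_0)\leq6\Lambda^2$ for all $\ell$, \eqref{deep} shows that $\Phi X-\frac{n}{96\Lambda^4}X_0\in\Gamma_1$. The map $\Phi$ sends this matrix into $\Gamma_{s+\delta}$. So for every $\ell\in\cL$, by \eqref{Perron},
\[
\ell_{s+\delta}(\Phi^2X)\geq\frac{n}{96\Lambda^4}\,\ell_{s+\delta}(\Phi X_0)\gtrsim n^{3/2}.
\]
By \eqref{Fbound} and \eqref{size}, the other two terms of \eqref{PhiW} contribute $\lesssim n$ in absolute value. Hence $\ell_{s+\delta}(\Phi_WX)>0$.

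\smallskip
\noindent\emph{Step 4: the structure of $R$ when equality holds in (iii).}
Let $\ell$ and $X\in\Gamma_s$ be real, with
\[
\tau X=1,\qquad\ell_s(X)=\ell_s(\Phi X)=0 .
\]
Let $x\in\mathbb{R}^n$ be the unit vector defining $\ell$. Put $m=1-s$ if $\ell$ is a lower functional, and $m=1+s\beta$ if it is an upper one. Then $x^TXx=m$. Define
\[
u=\tfrac1n\Rc,\qquad T_{jkl}=R(x,e_j,e_k,e_l),\qquad M_{jkl}=m\,(x_ku_{jl}-x_lu_{jk}).
\]
Note that $\frac1{4\Lambda}\one\leq u\leq2\Lambda\one$. We claim that $D=T-M$ satisfies
\begin{equation}\label{claim}
|D|\lesssim n^{3/8}.
\end{equation}

First, (ii) gives $ny\lesssim\ell_{s+\delta}(\Phi X)=\delta\,\tau(\Phi X)\lesssim\delta n$. So $y\lesssim\delta$, and
\begin{equation}\label{young}
[Y+Z]\lesssim1 .
\end{equation}

Next consider the linear map
\[
A(H)=\pm\big(\Phi H-m\,\tau(\Phi H)\one\big),
\]
with the plus sign if $\ell$ is a lower functional. Then $x^TA(X)x=0$. Let $H\in\cH$ with $\|H\|\leq1/(6\Lambda^2)$. Since $X\in\Gamma_{s_1}$, we have $X\pm H\in\Gamma_1$, and so $\Phi(X\pm H)\in\Gamma_{s+\delta}$. Hence there is $0\leq\kappa\lesssim\delta n$ such that both matrices
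\[
A_\pm=A(X\pm H)+\kappa\one
\]
are positive semi-definite. They satisfy $x^T(A_++A_-)x=2\kappa$ and $\|A_\pm\|\lesssim n$. Therefore
\[
|A_\pm x|^2\leq\|A_\pm\|\,x^TA_\pm x\lesssim n^{3/2}.
\]
Subtracting and rescaling, we obtain $|A(H)x|\lesssim n^{3/4}\|H\|$ for all $H\in\cH$. By complex linearity the same bound holds for arbitrary matrices.

For a real matrix $G$, the $k$-th component of $A(G^T)x$ is $\pm(T_{jkl}-m\,x_ku_{jl})G_{jl}$. The vector with components $x_lu_{jk}G_{jl}$ has length $\lesssim\|G\|$. So for every $\xi\in\mathbb{R}^n$,
\begin{equation}\label{weak}
|D_{jkl}\,\xi_k\,G_{jl}|\lesssim n^{3/4}\,|\xi|\,\|G\| .
\end{equation}
Both $T$ and $M$ are skew in the last two indices and have vanishing cyclic sum. Hence \eqref{weak} remains true when $\xi$ is placed in any slot of $D$ and $G$ in the other two.

By \eqref{star} and Lemma \ref{old}(a), the tensor $O(x,\cdot,\cdot,\cdot)-M$ is a sum of such products of a vector $\xi_i$ and a real matrix $G_i$, with $\sum|\xi_i|\|G_i\|\lesssim1$. Using \eqref{young} and \eqref{weak},
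\[
|D|^2=\big\langle D,\,O(x,\cdot,\cdot,\cdot)-M\big\rangle+\big\langle D,\,(Y+Z)(x,\cdot,\cdot,\cdot)\big\rangle\lesssim n^{3/4}+|D| .
\]
This proves \eqref{claim}.

\smallskip
\noindent\emph{Step 5: condition (iii).}
Keep the notation of Step 4. By \eqref{semigroup}, the function $t\mapsto\ell_s(e^{t\Phi}X)$ is non-negative for $t\geq0$. Its value and first derivative vanish at $0$, so
\begin{equation}\label{second}
\ell_s(\Phi^2X)\geq0 .
\end{equation}
By \eqref{Riccati},
\[
x^T(F_RX)x=\big(\tfrac12T_{jpq}T_{lpq}-T_{plq}T_{qjp}\big)X_{jl}.
\]
Since $|M|\lesssim\sqrt n$ and $\|X\|\lesssim1$, \eqref{claim} shows that replacing $T$ by $M$ changes this quantity by $\lesssim n^{7/8}$. We compute
\begin{align*}
\tfrac12M_{jpq}M_{lpq}&=m^2\big((u^2)_{jl}-(ux)_j(ux)_l\big),\\
M_{plq}M_{qjp}&=m^2\big(|u|^2x_jx_l-x_j(u^2x)_l-x_l(u^2x)_j+(ux)_j(ux)_l\big).
\end{align*}
The terms containing $ux$ or $u^2x$ contribute $\lesssim1$. As $x^TXx=m$, we obtain
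\[
\big|\,x^T(F_RX)x-m^2\langle u^2,X-m\one\rangle\,\big|\lesssim n^{7/8}.
\]
If $\ell$ is a lower functional, then $X-m\one$ is positive semi-definite with trace $ns$. If $\ell$ is an upper functional, the same is true of $\beta^{-1}(m\one-X)$. Recall that $F_RX$ is trace-free and that $m\geq\frac1{2\Lambda}$. In both cases it follows that
\[
\ell_s(F_RX)\geq\frac{ns_0}{64\Lambda^4}-n^{9/10}\gtrsim n .
\]
Finally $\delta\,\ell_s(\Phi_IX)=\delta ns\leq\sqrt n$. Together with \eqref{PhiW} and \eqref{second}, this gives $\ell_s(\Phi_WX)>0$.
\end{proof}

\section{Convergence of the Ricci flow}\label{Sec4}

The cone $\cC_{s_0}$ controls averages of sectional curvatures. To control the individual ones we use a second family,
\[
\cD_t=\{R\in\cC_{s_0}:\ \|R-\sigma(R)I\|_\infty\leq t\,\sigma(R)\},\qquad t\geq\tfrac1{10}.
\]
By \eqref{size}, $\cD_{t_0}=\cC_{s_0}$ for some $t_0$.

\begin{lemma}\label{secondfamily}
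Proposition \ref{invariance} holds with $\cD_t$ in place of $\cC_s$.
\end{lemma}

\begin{proof}
Let $R\in\cD_t$ with $\sigma(R)=1$. Put $E=R-I$ and $\varepsilon=2s_0\Lambda$. We have $\Phi_R(\Gamma_1)\subset\Gamma_{2s_0}$, and $\|X-(\tau X)\one\|\leq\varepsilon\,\tau X$ on $\Gamma_{2s_0}$. So $\|\Rc-n\one\|\leq\varepsilon n$, and hence
\[
\|\Phi_RX-(\tr X)\one\|\leq3\varepsilon n\,\tau X\qquad\text{for }X\in\Gamma_1 .
\]
By \eqref{ball}, for all $H\in\cH$,
\[
\|\Phi_EH\|\leq(9\varepsilon\Lambda n+1)\|H\|\leq10^{-3}n\|H\| .
\]
For an arbitrary real matrix the same bound holds with an extra factor $2$.

For a curvature tensor $T$ and unit vectors $x,y,z,w$, the inner product of $E(x,\cdot,y,\cdot)$ with $G=T(z,\cdot,w,\cdot)$ is $x^T(\Phi_EG)y$, and $\|G\|\leq\|T\|_\infty$. The second line of \eqref{Qdef} therefore gives
\[
\|Q(E,T)\|_\infty\leq0.008\,n\,\|T\|_\infty .
\]
Now $Q(R)=(n-1)I+Q(E,E+2I)$, and $n\leq\sigma(Q(R))\leq(1+\varepsilon^2)n$. Thus $W=Q(R)-\delta I$ satisfies
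\[
\|W-\sigma(W)I\|_\infty\leq0.008(t+2)n+0.001n\leq\tfrac12tn\leq t\,\sigma(W).
\]
The claim follows from Proposition \ref{invariance} and the triangle inequality.
\end{proof}

Let $\cK_\theta$, $0\leq\theta\leq1$, be the family obtained by running through the $\cC_s$ from $s_1$ down to $s_0$, and then through the $\cD_t$ from $t_0$ down to $\frac1{10}$. From here on the dimension is fixed, and constants may depend on it. We need two more properties.

\begin{lemma}\label{continuity}
There is a ball around $I$ which is contained in every $\cK_\theta$. Moreover, for each $\varepsilon>0$ there is $d>0$ such that $R+\varepsilon\sigma(R)I\in\cK_{\theta'}$ whenever $R\in\cK_\theta$ and $|\theta-\theta'|\leq d$.
\end{lemma}

\begin{proof}
For $X\in\Gamma_1$ and $s\geq s_0$ we have $\ell_s(\Phi_IX)\geq\frac12s_0n\,\tau X$. Also $\|I-\sigma(I)I\|_\infty=\frac1n$. So $I$, decomposed with $O=I$ and $Y=Z=0$, satisfies (ii), (iii) and the inequality defining $\cD_t$ with a uniform margin. A small perturbation of $I$ can be put into $Z$. This proves the first claim.

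For the second, take $\sigma(R)=1$ and add $\varepsilon I$ to the summand $O$. This creates a margin proportional to $\varepsilon$ in the same inequalities. By \eqref{size}, $R$ ranges over a bounded set, and the inequalities depend uniformly continuously on the parameter. In the case of (iii), this is because $X\mapsto\one+\frac{s'}s(X-\one)$ maps the admissible $X$ with $\tau X=1$ for $(s,\ell)$ onto those for $(s',\ell)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
We first derive a pinching estimate by the argument of \cite{BW}. There is $\varepsilon>0$ with the following property:
\begin{enumerate}
\item[($*$)] If $\tilde R=R+\nu I\in\cK_\theta\setminus\{0\}$ and $0\leq\nu\leq\varepsilon\sigma(\tilde R)$, then $Q(R)$ lies in the interior of the tangent cone of $\cK_\theta$ at $\tilde R$.
\end{enumerate}
To see this, normalize $\sigma(\tilde R)=1$ and write
\[
Q(R)=\big(Q(\tilde R)-\delta I\big)+\big(\delta I+Q(R)-Q(\tilde R)\big).
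\]
The first term is in the tangent cone by Proposition \ref{invariance} and Lemma \ref{secondfamily}. For small $\varepsilon$ the second is in the interior of $\cK_\theta$, by \eqref{size} and Lemma \ref{continuity}.

Let $\Omega$ be the compact set of curvature tensors of $(M,g)$ in all orthonormal frames. Call $\theta$ \emph{good} if there are $\nu\geq0$ and a closed, convex, $O(n)$-invariant set $\cF\supset\Omega$, preserved by the ODE, with $\cF+\nu I\subset\cK_\theta$. By \eqref{initial} and ($*$), $\theta=0$ is good, with $\cF=\cK_0$.

Let $d$ be given by Lemma \ref{continuity} for $\varepsilon/2$. Suppose $\theta$ is good and $|\theta'-\theta|\leq d$. Choose $\nu'>2\nu$ so large that $\Omega+\nu'I\subset\cK_{\theta'}$, and set
\[
\cF'=\{R\in\cF:\ R+\nu'I\in\cK_{\theta'}\}.
\]
If $R\in\cF$ and $R+\nu'I$ is on the boundary of $\cK_{\theta'}$, then Lemma \ref{continuity} forces $\nu'-\nu\leq\frac\varepsilon2\sigma(R+\nu I)$. Hence $\nu'\leq\varepsilon\sigma(R+\nu'I)$, and ($*$) applies. So $\cF'$ is preserved by the ODE, and $\theta'$ is good. After finitely many steps, $\theta=1$ is good. By the maximum principle, there is a constant $\nu$ such that
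\begin{equation}\label{pinch}
R+\nu I\in\cD_{1/10}
\end{equation}
along the maximal Ricci flow $g(t)$ starting at $g$.

Since $\Sc>0$, this flow becomes singular in finite time. Choose $(p_i,t_i)$ with $|R|(p_i,t_i)=\max_{M\times[0,t_i]}|R|\to\infty$, and rescale parabolically. By Perelman's non-collapsing theorem \cite{Per} and Hamilton's compactness theorem \cite{H95}, a subsequence converges to a complete ancient solution of bounded curvature which is not flat at time $0$. By \eqref{pinch}, the limit satisfies $\|R-\sigma I\|_\infty\leq\sigma/10$. By the strong maximum principle its scalar curvature is positive at time $0$.

On the limit, the expression in Theorem \ref{BSthm}(ii) is at least $\frac7{10}\sigma$, so the limit is compact. The convergence therefore takes place on all of $M$, and $g(t_i)$ is strictly $1/4$-pinched for large $i$. Theorem \ref{BSthm}(i) completes the proof.
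\end{proof}

\section{Curvature of the second kind and the map $\Phi_R$}\label{Sec5}

It remains to verify \eqref{hyp}. Put $\gamma=n^{-c}$, and take $k=0$ in the case of Theorem \ref{Main4}. In each of Theorems \ref{Main1}, \ref{Main3} and \ref{Main4} the hypothesis forces $k/n+2\gamma\leq1$. In this section $O(f)$ denotes a quantity bounded in norm by $\gamma^{-p}f$, with $p$ universal and independent of $c$. Since $n=\gamma^{-1/c}$ and $\gamma\leq\frac12$, all such factors $\gamma^{-p}$ are less than $n^{1/100}$ when $c$ is small. Define $\beta$ by
\[
1+\beta=(k/n+\gamma)^{-1}.
\]
Then $\gamma\leq\beta\leq\gamma^{-1}$.

\begin{lemma}\label{criterion}
Let $1\leq A\leq(k/n+2\gamma)^{-1}$. Suppose that $[R]=O(\sqrt n)$ and that, for all $X\in\Gamma_1$ with $\tau X=1$,
\begin{equation}\label{rows}
\big(n-(1+\beta)k-O(\sqrt n)\big)\one\leq\Phi_RX\leq\big(An+O(\sqrt n)\big)\one,\qquad\tau(\Phi_RX)\geq n-O(\sqrt n).
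\end{equation}
If $c$ is small, then $R$ satisfies \eqref{hyp} with $\Lambda=\gamma^{-q}$ for a universal $q$, and $n\geq\Lambda^{C_0}$.
\end{lemma}

\begin{proof}
We have $n-(1+\beta)k=\gamma(1+\beta)n$ and $A\leq1+\beta-\gamma$. So \eqref{rows} gives
\[
\tfrac\gamma2\,\tau(\Phi_RX)\one\leq\Phi_RX\leq\big(1+\beta-\tfrac\gamma2\big)\tau(\Phi_RX)\one .
\]
Hence $\Phi_R(\Gamma_1)\subset\Gamma_{1-\gamma^2/2}$. Taking $X=\one$ shows that $\sigma(R)\geq\frac12$. So \eqref{hyp} holds for a universal $q\geq3$, and $n\geq\Lambda^{C_0}$ once $c\leq1/(qC_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
By Theorem \ref{Main2}, it suffices to check the assumptions of Lemma \ref{criterion} at each point, after scaling. Normalize $\lambda_{k+1}=1$ and put $A=\lambda_{\max}$. Let $h_1,\dots,h_k$ be orthonormal eigentensors for $\lambda_1,\dots,\lambda_k$, and let $u_a=1-\lambda_a\geq0$. On $S^2_0(V)$ we then have
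\begin{equation}\label{split}
\hR=P-U,\qquad1\leq P\leq A,\qquad U=\sum_{a=1}^ku_a\,h_a\otimes h_a,\qquad\tr U\leq k .
\end{equation}
The last inequality is $k$-non-negativity.

\smallskip
\noindent\emph{Ricci curvature.}
For orthonormal $x,y$, the tensor $f=x\odot y/\sqrt2$ is trace-free and of unit length, and $\hR(f,f)$ is the sectional curvature $K(x,y)$. Summing over an orthonormal basis of $x^\perp$ gives
\begin{equation}\label{ricci}
(n-1)\one-2\sum_au_ah_a^2\leq\Rc\leq An\one .
\end{equation}
In particular $\|\Rc\|=O(n)$. For $X\in\Gamma_1$ with $\tau X=1$ we get
\[
\tau(\Phi_RX)=\tfrac1n\langle\Rc,X\rangle\geq n-1-\tfrac{2k}n\|X\|\geq n-O(1).
\]

\smallskip
\noindent\emph{The bound on $[R]$.}
For a complex symmetric two-tensor $h$ with trace-free part $h^0$,
\begin{equation}\label{tracepart}
\hR(h,\bar h)=\hR(h^0,\bar h^0)-\tfrac2n\operatorname{Re}\big(\overline{\tr h}\;\Rc_{ij}h_{ij}\big)+\tfrac{\Sc}{n^2}|\tr h|^2 .
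\end{equation}
If $h$ has rank at most two and $|h|\leq2$, the last two terms are $O(1)$. For $h=x\otimes x+y\otimes y$ with $x,y$ orthonormal, the left side is $-2K(x,y)$. So $K\geq-O(1)$, and we already know that $K\leq A$. By polarization, $\|R\|_\infty=O(1)$. Then \eqref{split} and \eqref{tracepart} give
\begin{equation}\label{Ubound}
U(z\odot w,\bar z\odot\bar w)=4\sum_au_a|h_a(z,w)|^2=O(1)
\end{equation}
for all unit vectors $z,w\in\mathbb{C}^n$. In particular $u_a\|h_a\|^2=O(1)$ for each $a$.

As an endomorphism of all of $S^2(V)$, $\hR$ has components $J_{ijkl}=\frac12(R_{iklj}+R_{ilkj})$. The Bianchi identity gives $R_{ijkl}=\frac23(J_{iljk}-J_{ikjl})$. Let $e_1=x,e_2,\dots,e_n$ be an orthonormal basis, and put $f_j=x\odot e_j/\sqrt2$. Then
\[
|R(x,\cdot,\cdot,\cdot)|^2\leq C\sum_{j=1}^n|\hR f_j|^2 .
\]
The term $j=1$ is $O(n)$, since $\|R\|_\infty=O(1)$. For $j\geq2$ we have $\hR f_j=Pf_j-Uf_j-\frac1n\langle\Rc,f_j\rangle\one$, and
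\begin{gather*}
\sum_{j\geq2}|Pf_j|^2\leq nA^2,\qquad\sum_{j\geq2}|Uf_j|^2\leq2\sum_au_a^2\|h_a\|^2=O(k),\\
\frac1n\sum_{j\geq2}\langle\Rc,f_j\rangle^2\leq\frac2n\|\Rc\|^2=O(n).
\end{gather*}
Hence $[R]=O(\sqrt n)$.

\smallskip
\noindent\emph{The bounds on $\Phi_RX$.}
For $z,w\in\mathbb{C}^n$ the Bianchi identity gives
\[
\hR(z\odot w,\bar z\odot\bar w)=4R(z,\bar w,\bar z,w)-2R(z,w,\bar z,\bar w).
\]
Combining this with the same identity for $z,\bar w$, we find
\begin{equation}\label{twothirds}
z^*\Phi_R(ww^*)z=R(z,\bar w,\bar z,w)=\tfrac13\hR(z\odot w,\bar z\odot\bar w)+\tfrac16\hR(z\odot\bar w,\bar z\odot w).
\end{equation}
This is a complex form of the computation used in \cite{CGT} to derive PIC1.

Let $X\in\Gamma_1$ with $\tau X=1$. Write $X=\sum_jX_jw_jw_j^*$, where $\{w_j\}$ is a unitary basis, $0\leq X_j\leq1+\beta$ and $\sum_jX_j=n$. Fix a unit vector $z$, and now put $f_j=z\odot w_j/\sqrt2$. Then
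\[
|f_j|^2=1+|z^*w_j|^2,\qquad\sum_j|\tr f_j|^2=2,\qquad\sum_j|\Rc_{pq}(f_j)_{pq}|^2=2|\Rc\,z|^2=O(n^2).
\]
By \eqref{tracepart} and Cauchy--Schwarz,
\[
\sum_jX_j\hR(f_j,\bar f_j)=\sum_jX_j\hR(f_j^0,\bar f_j^0)+O(1),\qquad\sum_jX_j|f_j^0|^2=n+O(1).
\]
The sum $\sum_jU(f_j,\bar f_j)$ does not depend on the unitary basis. If we compute it with $w_1=z$, then $f_2,\dots,f_n$ are orthonormal, and the first term is bounded by \eqref{Ubound}. So the sum is at most $k+O(1)$. Now \eqref{split} gives
\[
n-(1+\beta)k-O(1)\leq\sum_jX_j\hR(f_j,\bar f_j)\leq An+O(1).
\]
The same bounds hold for the basis $\{\bar w_j\}$. By \eqref{twothirds}, $z^*(\Phi_RX)z$ is the average of these two sums with weights $\frac23$ and $\frac13$. This proves \eqref{rows}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main3}]
Normalize $\mu_{k+1}=1$ and put $A=\|R\|_{\op}$. For a unit vector $x$,
\begin{equation}\label{opbound}
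|R(x,\cdot,\cdot,\cdot)|^2\leq2nA^2 .
\end{equation}
On $\Lambda^2(V)$ we have $R=P-U$, with $1\leq P\leq A$, $U\geq0$ and $\tr U\leq k$. The Ricci contraction of $U$ is positive semi-definite with trace at most $2k$. As above, this gives $\tau(\Phi_RX)\geq n-O(1)$.

With $X$ and $z$ as before and $\zeta_j=z\wedge\bar w_j$, we have
\[
z^*(\Phi_RX)z=\sum_jX_jR(\zeta_j,\bar\zeta_j).
\]
In the norm for which the $e_i\wedge e_j$ are unit vectors, $\zeta_j$ has squared length $1-|z^Tw_j|^2$, and $\sum_j\zeta_j\zeta_j^*$ is the orthogonal projection onto $z\wedge\mathbb{C}^n$. Hence $\sum_jU(\zeta_j,\bar\zeta_j)\leq k$, and \eqref{rows} follows. Lemma \ref{criterion} and Theorem \ref{Main2} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main4}]
Normalize $K_{\min}=1$ and put $A=\|R\|_{\op}$. Then $1\leq K\leq A$, and \eqref{opbound} holds. Let $X=v+i\omega\in\Gamma_1$ with $\tau X=1$. The real part $v$ is positive semi-definite with trace $n$, so
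\[
(n-O(1))\one\leq\Phi_Rv\leq An\one .
\]
By the Bianchi identity $(\Phi_R\omega)_{ik}=\frac12R_{ikjl}\omega_{jl}$, so $\|\Phi_R\omega\|\leq|\Phi_R\omega|\leq A|\omega|=O(\sqrt n)$. Thus \eqref{rows} holds with $k=0$, and we conclude as before.
\end{proof}

\subsection{Examples}\label{Examples}
We finish with the examples mentioned in the Introduction.

\medskip
\noindent{\bf 1.} On $S^{n-1}\times S^1$ the eigenvalues of $\hR$ are $-\frac{n-2}n$ once, $0$ with multiplicity $n-1$, and $1$ otherwise \cite{Li24}. So for $k=n+1$ the operator is $k$-positive and $\lambda_{k+1}=\lambda_{\max}$. Therefore Theorem \ref{Main1} would fail for large $n$ if $k/n$ were replaced by $\theta k/n$ with $\theta<1$. The same applies to Theorem \ref{Main3}, with $k=n-1$.

\medskip
\noindent{\bf 2.} Let $E_i$ be the curvature tensor of the unit two-sphere on the span of $e_{2i-1},e_{2i}$, extended by zero. The form $\hat E_i$ is $+1$ on the trace-free tensors of this plane and $-1$ on its metric. Let
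\[
R=I-5(E_1+\dots+E_j),\qquad1\leq j\leq n/100 .
\]
Then $\hR$ has the eigenvalue $-4$ with multiplicity $2j$. Another $j$ eigenvalues lie in $[1,6]$, and the rest equal $1$. So $\hR$ is $k$-non-negative exactly when $k\geq10j$, and \eqref{gap} holds with $k=10j$ for large $n$. This tensor has a sectional curvature equal to $-4$ and an isotropic curvature equal to $-1$.

\medskip
\noindent{\bf 3.} Our last example has $\lambda_{\max}$ of order $n$.

\begin{proof}[Proof of Proposition \ref{NoGo}]
Consider curvature operators which are diagonal in the basis $e_i\wedge e_j$, with sectional curvatures
\[
K_{12}=n\xi,\qquad K_{1l}=p,\qquad K_{2l}=r,\qquad K_{lm}=w\qquad(l,m\geq3).
\]
Hamilton's ODE preserves this class, and reads $K_{ij}'=K_{ij}^2+\sum_{l\neq i,j}K_{il}K_{lj}$. After rescaling time by $n$, it becomes
\begin{align*}
\xi'&=\xi^2+\tfrac{n-2}{n^2}\,pr,&p'&=\xi r+\tfrac{n-3}n\,pw+\tfrac1np^2,\\
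w'&=\tfrac{n-3}n\,w^2+\tfrac1n(p^2+r^2),&r'&=\xi p+\tfrac{n-3}n\,rw+\tfrac1nr^2 .
\end{align*}
Let $a=2/\alpha$, and take the initial values $\xi=-\alpha$, $p=1+a$, $r=w=1$. The initial tensor is
\[
R=I+2a\,(e_1e_1^T)\star\one-(1+a+\alpha n)E_1 .
\]
The middle term has non-negative curvature operator, and it contributes $2a|he_1|^2\geq0$ to $\hR(h,h)$ for trace-free $h$. So each of the two operators is at least $1-U$ for some $U\geq0$ with $\tr U\leq2(1+a+\alpha n)$. For large $n$, both are therefore $\lceil3\alpha n\rceil$-positive.

As $n\to\infty$ the solution converges on $[0,\frac12]$ to that of the limiting system, which is
\[
\xi=\frac{-\alpha}{1+\alpha t},\qquad w=\frac1{1-t},\qquad p+r=\frac{a+2}{(1-t)(1+\alpha t)},\qquad p-r=\frac{a(1+\alpha t)}{1-t}.
\]
Since $a(1+\alpha/2)^2>a+2$, for large $n$ we have $\xi<0$, $r<0$ and $p>0$ at $t=\frac12$.

The closed region $\{\xi\leq0,\ r\leq0,\ p\geq0\}$ is preserved by the system. Indeed, within it $\xi'\leq0$ where $\xi=0$, $r'=\xi p\leq0$ where $r=0$, and $p'=\xi r\geq0$ where $p=0$. Hence $\Rc_{22}=n\xi+(n-2)r\leq0$ from $t=\frac12$ until the solution blows up.
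\end{proof}

\end{document}
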